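# Chevalley's theorem for Berkovich spaces, without flattening

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ducros described the image of a morphism of compact Berkovich spaces in terms of "cells", using his flattening theorem. We give a short proof without flattening or blow-ups. The boundary of the cell is read off from the fibre dimension and the irreducible components of $Y\times_XY$. The conclusion is also stronger: the quasi-étale morphism in the definition of a cell can be taken to be the inclusion of a single closed analytic domain. Ducros's flatness criteria follow quickly.

## 1. Introduction

Fix a complete non-archimedean field $k$, possibly trivially valued, and a subgroup $\Gamma\subset\mathbf R_{>0}$ with $\Gamma\cdot|k^\times|\ne\{1\}$. **All spaces and domains are $\Gamma$-strict $k$-analytic spaces** in the sense of [Ber] and [D18, Ch. 3]. The choice $\Gamma=\mathbf R_{>0}$ imposes no restriction. Compact spaces are Hausdorff, but need not be good, separated or reduced.

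For a point $x$, let $d_k(x)$ be the residual transcendence degree of $\mathscr H(x)/k$ plus the rational rank of $|\mathscr H(x)^\times|/|k^\times|$. The dimension of a subset $E$ of a space is $\sup_{x\in E}d_k(x)$. Put
$$\mathsf A(Y)=\{y\in Y: d_k(y)=\dim_yY\}.$$
For a morphism $f$, we write $\dim_yf$ for the dimension at $y$ of the fibre through $y$.

**Definition** ([D23, Def. 5.4]). A *$0$-cell* of $X$ is a non-empty Zariski-closed subset of dimension $0$. For $m>0$, an *$m$-cell* is a locally closed subset $C$ satisfying the following conditions, where $\partial C=\overline C\setminus C$.

1. There are a compact quasi-étale morphism $g:W\to X\setminus\partial C$, whose geometric fibres have bounded cardinality, and a non-empty Zariski-closed $Z\subset W$ of pure dimension $m$, such that $g(Z)=C$.
2. The set $\partial C$ is a finite union of closures of $m_i$-cells with $m_i<m$.

We define *embedded cells* by the same recursion, requiring $g$ to be the inclusion of a closed analytic domain. Such an inclusion is compact and quasi-étale, and its geometric fibres have at most one point. So every embedded cell is a cell.

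**Theorem A.** *Let $f:Y\to X$ be a morphism of compact spaces. Suppose that $Y$ is non-empty of pure dimension $n$, and that $\dim_yf=d$ on a dense Zariski-open subset of $Y$. Then there is an embedded $(n-d)$-cell $C$ of $X$ such that*
$$f(Y)=\overline C\qquad\text{and}\qquad f(\mathsf A(Y))\subset C.$$

**Corollary B.** *The image of any morphism of compact spaces is a finite union of Zariski-closed subsets of analytic domains of the target.*

### Previous results

For a flat morphism of compact spaces the image is an analytic domain, by Raynaud [BL, Cor. 5.11] and Ducros [D18, Thm. 9.2.1]. For a proper morphism it is Zariski-closed, by Kiehl's theorem. Lipshitz [L] gave a model-theoretic description of general images.

With "cell" in place of "embedded cell", Theorem A is Ducros's non-archimedean Chevalley theorem [D23, Thm. 5.8]. His proof first "embellishes" $f$ by a tower of blow-ups and quasi-étale morphisms [D23, Thm. 4.3]. That step applies the flattening theorem of [D21] twice. It also uses ideals of coefficients, a cutting theorem derived from a substitute for the reduced fibre theorem, and the lifting of such towers from closed subspaces.

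Ferreira-Filoramo [FF] recently proved a local flattening theorem in the boundaryless case. He deduced a local Chevalley theorem in which $W$ is a finite disjoint sum of closed analytic domains.

### What is new

Our proof uses none of this machinery. We bypass the embellishment theorem and do not reprove it. We obtain a single closed domain $W$, globally and with no hypothesis on boundaries.

The idea is to make $Y$ normal and then remove from $X$ the images of the fibres that are too large and of the components of $Y\times_XY$ that are too small. Over what remains, $f$ locally factors as a finite map $V\to T$ followed by a quasi-smooth map $T\to X$. Normality forces the image of $V$ to be open and closed in the preimage of the *whole* of $f(Y)$, and descent finishes the argument.

Such local factorizations also appear in the proof of [D23, Thm. 4.3]. The use of components of fibre powers with small image is familiar from flatness and openness criteria in algebraic and complex geometry; see [K].

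Section 3 contains the proof. Section 4 deduces the flatness criteria of [D23, Thms. 7.2 and 7.4].

## 2. Background

We use the following foundational facts from [Ber], [D07], [D09] and [D18, Chs. 1–5].

**Topology.** A fibre product of compact spaces is compact, and it surjects onto the fibre product of the underlying sets. A locally finite union of compact analytic domains is a closed analytic domain, which they G-cover. Being Zariski-closed is a G-local property.

**Dimension.** A compact space has finitely many irreducible components, and its local dimension at a point is the largest dimension of a component through that point. Local dimension is unchanged on passing to an analytic domain, and it is additive on products over a field. A nowhere dense Zariski-closed subset of a space of pure dimension $n$ has dimension $<n$. A finite morphism maps an irreducible Zariski-closed set onto an irreducible Zariski-closed set of the same dimension.

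For a morphism $h:Z\to X$, the function $z\mapsto\dim_zh$ is Zariski upper semicontinuous [D07, Thm. 4.9]. If $x=h(z)$, then $d_k(z)=d_k(x)+d_{\mathscr H(x)}(z)$. Consequently
$$d_k(x)+\dim Z_x\le\dim Z\qquad(x\in h(Z)).\tag{1}$$

**Normality.** Affinoid algebras are excellent, so their normalizations are finite. The irreducible components of a normal space are pairwise disjoint.

**Quasi-smoothness.** Quasi-smooth morphisms are flat and stable under base change. If $g:T\to S$ is quasi-smooth of pure relative dimension $d$, then $\dim_tT=\dim_{g(t)}S+d$. If moreover $S$ is reduced, or normal, then so is $T$.

We also need three standard tools, all of which are used in [D23] as well. They are the analytic forms of Noether normalization, openness of smooth maps, and faithfully flat descent.

**(N)** *Let $f:Y\to S$ be a morphism of affinoid spaces with $\dim_yf=d$. On some affinoid neighbourhood $V$ of $y$, it factors as $V\to T\to S$, where $T$ is affinoid, $V\to T$ is finite, and $T\to S$ is quasi-smooth of pure relative dimension $d$.* See [D07, Cor. 4.7]; for $\Gamma$-strictness, see the beginning of the proof of [D18, Thm. 8.2.5].

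**(O)** *The image of a quasi-smooth morphism from a compact space to an affinoid space is a compact analytic domain.* This is a special case of [D18, Thm. 9.2.1].

**(D)** *For a flat surjection $T\to W$ of compact spaces, every coherent sheaf on $T$ with a descent datum is the pullback of a coherent sheaf on $W$.* See [BG] for the strict case and [D21, Thm. 3.3] in general. This is a preliminary result of [D21], independent of its flattening theorem.

Finally, we need an elementary topological remark.

**Lemma 1.** *If $h:Z\to X$ is a morphism of compact spaces, then $X\setminus h(Z)$ is $\sigma$-compact.*

*Proof.* Finite unions and intersections of $\sigma$-compact subsets of $X$ are $\sigma$-compact. Using finite affinoid covers, we may therefore assume that $X$ and $Z$ are affinoid. Embedding $X$ in a closed polydisc, we may assume that $X$ is that polydisc.

Through its graph, $Z$ is cut out by finitely many power series in $X\times D$, for some closed polydisc $D$. Their coefficients generate a countable subfield of $k$; let $k_0$ be its closure. Then $h$ comes by extension of scalars from a morphism $h_0:Z_0\to X_0$ over $k_0$.

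Non-emptiness of a fibre is unaffected by extension of scalars. So $h(Z)$ is the preimage of $h_0(Z_0)$ under the continuous map of compact spaces $X\to X_0$. The space $X_0$ is metrizable, because its Banach algebra has a countable dense subset. Hence the open set $X_0\setminus h_0(Z_0)$ is $\sigma$-compact, and so is its preimage. ∎

## 3. Proof of Theorem A

Put $m=n-d$. By semicontinuity, $\dim_yf\ge d$ for every $y\in Y$.

**Proposition 2.** *There is a subset $B\subset f(Y)$ such that:*

- *$B$ is the image of a morphism with compact source, and $\dim B<m$;*
- *$f(Y)\setminus B$ is a Zariski-closed subset, of pure dimension $m$, of a closed analytic domain of $X\setminus B$.*

*Proof.* The statement only involves the set $f(Y)$ and the integer $m$. Choose a finite affinoid cover of $Y$, and replace $Y$ by the disjoint sum of the normalizations of its reduced members. This preserves $f(Y)$ and the pure dimension $n$. The inequality $\dim_yf\ge d$ still holds on the dense open set where normalization is an isomorphism, hence everywhere by semicontinuity. We may thus assume that **$Y$ is normal**.

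**Step 1: the set $B$.** Let $R=Y\times_XY$, with structure map $h:R\to X$. Consider the Zariski-closed sets
$$Y^+=\{y\in Y:\dim_yf>d\},\qquad R^-=\bigcup\{\text{irreducible components of }R\text{ of dimension}<n+d\},$$
with their reduced structures. Put
$$B=f(Y^+)\cup h(R^-)\subset f(Y).$$
This is the image of the compact space $Y^+\sqcup R^-$. We check that $\dim B<m$.

If $x\in f(Y^+)$, then $\dim Y_x>d$, so $d_k(x)<m$ by (1).

Now let $\Sigma$ be a component of $R$ of dimension $<n+d$. Since $R_x=Y_x\times_{\mathscr H(x)}Y_x$, the map $h$ has relative dimension at least $2d$ everywhere. The same holds for $h|_\Sigma$ on the dense open subset of $\Sigma$ that meets no other component, and hence on all of $\Sigma$ by semicontinuity. By (1),
$$\dim h(\Sigma)\le\dim\Sigma-2d<m.$$

Set $U=X\setminus B$ and $C=f(Y)\setminus B$. By construction,
$$\dim_yf=d\quad\text{for }y\in f^{-1}(U),\qquad \dim_rR\ge n+d\quad\text{for }r\in h^{-1}(U).\tag{2}$$

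**Step 2: the key observation.** By a *chart* we mean a factorization
$$V\xrightarrow{\ \pi\ }T\xrightarrow{\ g\ }S$$
of $f|_V$ as in (N), where $V\subset Y$ and $S\subset U$ are affinoid domains and $g$ has pure relative dimension $d$. Given a chart, let $F=\pi(V)$. It is a Zariski-closed subset of $T$ of pure dimension $n$, contained in $g^{-1}(C)$.

*Claim: the set $g^{-1}(C)\setminus F$ is compact.*

Let $P=T\times_XY$, with first projection $q:P\to T$. Then $q(P)=g^{-1}(C)$. The compact space $P$ is quasi-smooth over $Y$ of pure relative dimension $d$. It is therefore normal, of pure dimension $n+d$.

Consider the finite morphism
$$\pi\times\mathrm{id}:V\times_XY\longrightarrow P,$$
whose image is $q^{-1}(F)$. Its source is an analytic domain of $R$ lying over $U$. By (2), every irreducible component of the source has dimension at least $n+d$, and so it maps onto an irreducible component of $P$.

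Since $P$ is normal, its irreducible components are open. Thus $q^{-1}(F)$ is open in $P$, and
$$g^{-1}(C)\setminus F=q\bigl(P\setminus q^{-1}(F)\bigr)$$
is compact. This proves the claim.

**Step 3: descent.** We show that for every chart there is a compact analytic domain $W$ such that
$$f(V)\subset W\subset S\quad\text{and}\quad C\cap W\text{ is Zariski-closed in }W,\text{ of pure dimension }m.\tag{3}$$

By the claim, each point of $F$ has an affinoid neighbourhood in $T$ that avoids $g^{-1}(C)\setminus F$. Finitely many of these neighbourhoods cover $F$; let $T'$ be their union. By (O), $W=g(T')$ is a compact analytic domain of $S$. It contains $g(F)=f(V)$. The restriction $g':T'\to W$ is a quasi-smooth surjection, and
$$g'^{-1}(C\cap W)=F.$$

Give $F$ its reduced structure, and let $p_1,p_2:T'\times_WT'\to T'$ be the projections. The closed subspaces $p_1^{-1}(F)$ and $p_2^{-1}(F)$ have the same underlying set, namely the preimage of $C\cap W$. Both are reduced, being quasi-smooth over $F$. Hence they are equal.

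Thus $p_1^*\mathscr O_F=p_2^*\mathscr O_F$ as quotients of the structure sheaf. This is a descent datum, since the cocycle condition is inherited from the structure sheaf. By (D), we have $\mathscr O_F\simeq g'^*\mathscr G$ for a coherent sheaf $\mathscr G$ on $W$. Then $g'^{-1}(\operatorname{Supp}\mathscr G)=F$, so $C\cap W=\operatorname{Supp}\mathscr G$ is Zariski-closed.

The preimage of $C\cap W$ under the quasi-smooth surjection $g'$ has pure dimension $n$. So $C\cap W$ has pure dimension $n-d$, which proves (3).

**Step 4: gluing.** By Lemma 1, we can write $U=\bigcup_{j\ge1}K_j$, where each $K_j$ is compact and contained in the interior of $K_{j+1}$. Put $K_j=\emptyset$ for $j\le0$, and set
$$L_j=K_j\setminus\operatorname{int}K_{j-1},\qquad U_j=U\setminus K_{j-2}.$$
The compact sets $L_j$ cover $U$. The open sets $U_j\supset L_j$ form a locally finite family in $U$.

Let $y\in f^{-1}(L_j)$. It has a neighbourhood that is a finite union of affinoid domains containing $y$, each mapping into an affinoid domain of $U_j$. Since $\dim_yf=d$ by (2), we can apply (N) at $y$ to each of them. So $y$ has a neighbourhood that is a finite union of sources of charts with $S\subset U_j$. By compactness, finitely many such sources cover $f^{-1}(L_j)$.

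Do this for every $j$, and let $(W_\alpha)$ be the domains attached to these charts by (3). They cover $C$ and form a locally finite family in $U$. Their union is therefore a closed analytic domain of $U$ containing $C$, G-covered by the $W_\alpha$. Each $C\cap W_\alpha$ is Zariski-closed in $W_\alpha$, of pure dimension $m$. Both properties are G-local, so they hold for $C$ in $\bigcup W_\alpha$. ∎

*Proof of Theorem A.* By (1), $\dim f(Y)\le m$. The set $\mathsf A(Y)$ is dense in $Y$, because every non-empty open subset of $Y$ has dimension $n$.

A point $y\in\mathsf A(Y)$ lies in every dense Zariski-open subset of $Y$. Hence $d_{\mathscr H(f(y))}(y)\le\dim_yf=d$, and so $d_k(f(y))\ge m$. Therefore
$$\dim f(Y)=m,\qquad d_k(f(y))=m\quad\text{for all }y\in\mathsf A(Y).\tag{4}$$

Take $B$ as in Proposition 2, and let $C=f(Y)\setminus B$. Since $\dim B<m$, (4) gives $f(\mathsf A(Y))\subset C$. Thus $C$ is a non-empty, dense, open subset of the compact set $f(Y)$. In other words,
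$$\overline C=f(Y),\qquad\partial C=B.$$

We show that $C$ is an embedded $m$-cell by induction on $m$.

If $m=0$, then $B=\emptyset$ and $C$ underlies a compact analytic space of dimension $0$. So $C$ is a finite set of rigid points, and it is Zariski-closed in $X$.

If $m>0$, Proposition 2 gives the first condition in the definition. For the second, write $B$ as the image of a compact space, and let $Y_i$ be the reduced irreducible components of that space. Each $Y_i$ has some pure dimension $n_i$. The relative dimension of $Y_i\to X$ takes its minimum $d_i$ on a dense Zariski-open subset. By (4) applied to $Y_i$, we have $n_i-d_i\le\dim B<m$. By induction, the image of $Y_i$ is the closure of an embedded $(n_i-d_i)$-cell. The union of these finitely many images is $\partial C$. ∎

*Proof of Corollary B.* Apply Theorem A to each irreducible component of the source. Then use $\overline C=C\cup\partial C$ recursively. ∎

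## 4. Application: the flatness criteria

Let $f:Y\to X$ be any morphism, let $\mathscr F$ be a coherent sheaf on $Y$, let $y\in Y$, and put $x=f(y)$.

For good spaces, $\mathscr F$ is *naively flat* at $y$ if $\mathscr F_y$ is flat over $\mathscr O_{X,x}$. It is *$X$-flat* at $y$ if this remains true after every good base change and ground field extension. For general spaces, flatness is tested on any affinoid domains $V\ni y$ and $S\supset f(V)$. We use three facts from [D18].

- **(F1)** The non-flat locus is Zariski-closed in $Y$ (Thm. 10.3.2).
- **(F2)** If $X$ is reduced and $x\in\mathsf A(X)$, then $\mathscr F$ is $X$-flat at $y$ (Thm. 10.3.7).
- **(F3)** At a point of the relative interior, in particular at a rational point, naive flatness implies flatness (Thm. 8.3.4). Flatness at $y$ can be checked at any one point above $y$ after a ground field extension (§4.5).

Let $\mathscr O_{X_G,x}$ and $\mathscr F_{Y_G,y}$ be the colimits of the sections over all affinoid domains containing $x$ and $y$ respectively. Let $c(x)$ be the least dimension of the Zariski closure of $x$ in an affinoid domain containing it. This number does not change when $X$ is replaced by a domain containing $x$.

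**Theorem C** (Ducros, [D23, Thms. 7.2 and 7.4]).

(a) *$\mathscr F$ is $X$-flat at $y$ if and only if $\mathscr F_{Y_G,y}$ is flat over $\mathscr O_{X_G,x}$.*

(b) *Suppose that $X$ and $Y$ are good and that the Zariski closure of $x$ in $X$ has dimension $c(x)$. Then naive flatness at $y$ implies flatness at $y$.*

(c) *Let $\mathscr X$ be a scheme of finite type over an affinoid algebra $\mathcal A_0$, and $\mathscr Y$ a scheme of finite type over an $\mathcal A_0$-affinoid algebra. Suppose that $f$ and $\mathscr F$ are the analytifications of an $\mathcal A_0$-morphism $\mathscr Y\to\mathscr X$ and of a coherent sheaf $\mathscr G$. Let $\xi\in\mathscr X$ and $\eta\in\mathscr Y$ be the images of $x$ and $y$. If $\dim\overline{\{\xi\}}{}^{\mathrm{an}}=c(x)$ and $\mathscr G$ is $\mathscr X$-flat at $\eta$, then $\mathscr F$ is $X$-flat at $y$.*

All three parts follow from one lemma.

**Lemma 3.** *Let $X=\mathscr M(\mathcal A)$, $Y=\mathscr M(\mathcal B)$ and $M=\mathscr F(Y)$. Let $\mathfrak q\subset\mathcal B$ be the ideal of functions vanishing at $y$. Let $X_0=\mathscr M(\mathcal A/I)$ be a reduced closed subspace containing $x$, with $\dim X_0\le c(x)$. If $\operatorname{Tor}_1^{\mathcal A}(M,\mathcal A/I)_{\mathfrak q}=0$, then $\mathscr F$ is $X$-flat at $y$.*

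*Proof.* Let $Q\subset Y\times_XX_0$ be the locus where $M/IM$ is not $X_0$-flat. It is Zariski-closed by (F1), and $\dim f(Q)<c(x)$ by (F2). By Corollary B, every point of $f(Q)$ lies in a Zariski-closed subset of dimension $<c(x)$ of a domain of $X$. Hence $x\notin f(Q)$, and $M/IM$ is $X_0$-flat at $y$.

Choose a complete extension $L/k$ and an $L$-rational point $y'\in Y_L$ above $y$, with image $x'\in X_L$. Put $M'=M\otimes_{\mathcal B}\mathscr O_{y'}$. By the previous paragraph, $M'/IM'$ is flat over $\mathscr O_{x'}/I\mathscr O_{x'}$. Since $\mathcal A\to\mathscr O_{x'}$ and $\mathcal B_{\mathfrak q}\to\mathscr O_{y'}$ are flat,
$$\operatorname{Tor}_1^{\mathscr O_{x'}}(M',\mathscr O_{x'}/I\mathscr O_{x'})=\operatorname{Tor}_1^{\mathcal A}(M,\mathcal A/I)_{\mathfrak q}\otimes_{\mathcal B_{\mathfrak q}}\mathscr O_{y'}=0.$$
By the local criterion for flatness [St, Tag 00ML], $M'$ is flat over $\mathscr O_{x'}$. We conclude by (F3). ∎

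*Proof of Theorem C.* If $\mathscr F$ is $X$-flat at $y$, then $\mathscr F_{V,y}$ is flat over $\mathscr O_{S,x}$ for all affinoid domains $V\ni y$ and $S\supset f(V)$. Passing to the filtered colimit gives "only if" in (a).

For "if" in (a), and for (b), shrink $X$ and $Y$ to affinoid domains so that the Zariski closure of $x$ has dimension $c(x)$. In (b), take these domains to be neighbourhoods, which the hypothesis allows. Let $I$ be the prime ideal of functions vanishing at $x$.

The module $\mathscr F_{Y_G,y}$, respectively $\mathscr F_y$, is flat over $\mathcal A$, because $\mathscr O_{X_G,x}$ and $\mathscr O_{X,x}$ are. This module is obtained from $M_{\mathfrak q}$ by a flat local, hence faithfully flat, extension of $\mathcal B_{\mathfrak q}$. So $M_{\mathfrak q}$ is flat over $\mathcal A$, and Lemma 3 applies.

For (c), we may assume that $\mathscr Y$ is affine and that $\mathscr X=\operatorname{Spec}E$, with $\xi$ given by a prime $\mathfrak p$. Shrink $X$ and $Y$ to affinoid neighbourhoods, and take $I=\mathfrak p\mathcal A$. Analytification is flat and preserves reducedness [D09, §3]. So $\mathscr M(\mathcal A/I)$ is reduced, contains $x$, and has dimension at most $c(x)$. Moreover,
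$$\operatorname{Tor}_1^{\mathcal A}(M,\mathcal A/I)_{\mathfrak q}=\operatorname{Tor}_1^E(\mathscr G_\eta,E/\mathfrak p)\otimes_{\mathscr O_{\mathscr Y,\eta}}\mathcal B_{\mathfrak q}=0.$$
Lemma 3 applies again. ∎
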